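\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Prim{\operatorname{Prim}}
\def\Int{\operatorname{Int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Spectral synthesis in multiplier algebras]{A short proof of the
spectral synthesis theorem for multipliers of a $C_0(X)$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $\sigma$-unital $C_0(X)$-algebra with base map $\phi$.
Each point $x$ in the image of $\phi$ determines an ideal $J_x$ of $A$
and an ideal $H_x$ of the multiplier algebra $M(A)$. Archbold and
Somerset proved that the ideals $H_x$ are all strictly closed exactly
when the ideals $J_x$ are all locally modular and $\phi$ is closed as a
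map onto its image. We give a short, elementary proof, in which the
necessity of both conditions comes from one series built from an
approximate identity. The method also determines when an individual
ideal $H_x$ is strictly closed, a question which they left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a C$^*$-algebra and $X$ a locally compact Hausdorff space. A
continuous map $\phi$ from the primitive ideal space $\Prim(A)$ to $X$
makes $A$ a \emph{$C_0(X)$-algebra} with \emph{base map} $\phi$. Such a
map extends uniquely to a continuous map
$\overline\phi:\Prim(M(A))\to\beta X$, where $M(A)$ is the multiplier
algebra \cite[Proposition 1.2]{AS1}. A point $x$ of
$X_\phi=\phi(\Prim(A))$ therefore gives two ideals,
\begin{align*}
J_x&=\bigcap\{P\in\Prim(A):\phi(P)=x\},\\
H_x&=\bigcap\{R\in\Prim(M(A)):\overline\phi(R)=x\}.
\end{align*}
One says that \emph{spectral synthesis} holds at $x$ if $H_x$ is
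strictly closed in $M(A)$. Archbold and Somerset studied this property
in \cite{AS1,AS2,AS3}.

Their characterization of it uses two notions. Write
$H(x)=\phi^{-1}(x)$, and let $U(x)$ and $\partial H(x)$ denote the
interior and the boundary of this closed set. The ideal $J_x$ is
\emph{locally modular} if every point of $\partial H(x)$ lies in a
relatively open subset $V$ of $\Prim(A)\setminus U(x)$ for which
$A/\ker V$ is unital; here $\ker V$ is the intersection of the members
of $V$. The map $\phi$ is \emph{locally closed at $x$} if
$X_\phi\setminus\phi(Y)$ is a neighbourhood of $x$ in $X_\phi$ for every
closed set $Y\subseteq\Prim(A)$ disjoint from $H(x)$. To require this at
every $x\in X_\phi$ is to require that $\phi:\Prim(A)\to X_\phi$ be a
closed map. The main theorem of \cite{AS3} (Corollary 3.7 there) says
that, for $\sigma$-unital $A$, spectral synthesis holds throughout
$X_\phi$ if and only if this map is closed and every $J_x$ is locally
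modular. Our purpose is to give a simpler proof
(Corollary~\ref{global}).

The only earlier proof known to us is the original one, which has three
substantial ingredients. Closedness of $\phi$ is deduced from the
non-commutative Tietze theorem \cite[Theorem 10]{SAW}. Local modularity
is translated into a separation property in $\Prim(M(A))$, using the
compactness of a space of primal ideals \cite[Lemma 3.3]{AS3}. Finally,
an inductively constructed function is fed into an existence theorem for
multipliers with prescribed fibres \cite[Theorem 2.5]{AS2}; see
\cite[Theorem 3.6]{AS3}.

We need none of these. Instead we test spectral synthesis on the
multiplier
$$\sum_{n\ge0}f_n(e_{n+1}-e_n),$$
where $(e_n)$ is an increasing approximate identity and the $f_n$ are
cut-off functions on $X_\phi$. This shows that certain countable
intersections of neighbourhoods of $x$ are again neighbourhoods
(Lemma~\ref{key}). One choice of neighbourhoods then gives closedness,
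and another gives local modularity. Summing over the differences of an
approximate identity is a familiar way to produce multipliers (see, for
example, \cite{Ell,Lin}). From \cite{AS3} we keep the outline of the
sufficiency argument and, in Proposition~\ref{modular}, the idea of
testing spectral synthesis at a cluster point of a sequence of fibres.

Section 2 fixes the textbook facts that we use and describes $H_x$ by
means of norm functions. Section 3 proves the theorem, along with its
versions for $G_\delta$-points and for separable algebras
\cite[Corollaries 3.8 and 3.10]{AS3}. Section 4 is a supplement. It
proves the converse of Lemma~\ref{key}, and so characterizes spectral
synthesis at an arbitrary point when $A$ is $\sigma$-unital
(Theorem~\ref{point}). This problem was left open in
\cite[Section 1]{AS3}.

\section{Norm functions for general $C_0(X)$-algebras}

In this section $A$ is any $C_0(X)$-algebra with base map $\phi$. Ideals
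are closed and two-sided, and compact sets need not be Hausdorff.
Neighbourhoods of points of $X_\phi$ are taken in the completely regular
space $X_\phi$ unless we say otherwise. We use the following standard
facts.

\medskip

(a) For a C$^*$-algebra $B$, an element $b\in B$ and $\epsilon>0$, the
set $\{P\in\Prim(B):\|b+P\|\le\epsilon\}$ is closed and the set
$\{P\in\Prim(B):\|b+P\|\ge\epsilon\}$ is compact. Each point of
$\Prim(B)$ has a compact neighbourhood
\cite[3.3.2, 3.3.7, 3.3.8]{Dix}.

(b) The strict closure of an ideal $J$ of $A$ is
$$\tilde J=\{b\in M(A): bA\subseteq J\text{ and }Ab\subseteq J\},$$
as one sees by multiplying by an approximate identity. This is the
kernel of the canonical map $M(A)\to M(A/J)$, and $\tilde J\cap A=J$.
The ideals $\tilde P$, for $P\in\Prim(A)$, form the canonical dense copy
of $\Prim(A)$ in $\Prim(M(A))$ \cite[Section 4.1]{Ped}; thus
$\overline\phi(\tilde P)=\phi(P)$.

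(c) By the Dauns--Hofmann theorem \cite[4.4.8]{Ped}, there is a unital
$*$-homomorphism from $C^b(X_\phi)$ to the centre of $M(A)$ sending $f$
to a multiplier, also written $f$, with $fa+P=f(\phi(P))(a+P)$ for
$a\in A$ and $P\in\Prim(A)$.

\medskip

If $J=\ker S$ for a non-empty set $S\subseteq\Prim(A)$, then (b) gives
$\tilde J=\bigcap_{P\in S}\tilde P$. Injective $*$-homomorphisms are
isometric, so
\begin{equation}\label{sup}
\|b+\tilde J\|=\sup_{P\in S}\|b+\tilde P\|\qquad(b\in M(A)).
\end{equation}
For $b\in M(A)$ and $y\in X_\phi$ we write $b(y)=b+\tilde J_y$. In
particular, $\|b(y)\|=\sup_{P\in H(y)}\|b+\tilde P\|$.

The next lemma is essentially known (compare
\cite[Propositions 2.3 and 2.4]{AS3}), and follows quickly from (a).

\begin{lemma}\label{norm}
Let $x\in X_\phi$. A multiplier $b$ belongs to $H_x$ if and only if
$\{y\in X_\phi:\|b(y)\|\le\epsilon\}$ is a neighbourhood of $x$ for
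every $\epsilon>0$. Moreover $J_x\subseteq H_x\subseteq\tilde J_x$, so
that spectral synthesis at $x$ means that $H_x=\tilde J_x$.
\end{lemma}

\begin{proof}
If $b\in H_x$, then
$\overline\phi(\{R\in\Prim(M(A)):\|b+R\|\ge\epsilon\})$ is a compact,
hence closed, subset of $\beta X$ which omits $x$. For $y\in X_\phi$
outside this set, $\|b(y)\|\le\epsilon$.

Conversely, suppose that $\|b(y)\|\le\epsilon$ on $N\cap X_\phi$, where
$N$ is open in $\beta X$ and contains $x$. The inequality
$\|b+R\|\le\epsilon$ holds at those points of the open set
$\overline\phi^{-1}(N)$ which have the form $\tilde P$. By density and
(a), it holds at all its points. Hence $\|b+H_x\|\le\epsilon$, and the
first assertion follows.

For $a\in J_x$, the compact set
$\phi(\{P\in\Prim(A):\|a+P\|\ge\epsilon\})$ omits $x$, and
$\|a(y)\|\le\epsilon$ outside it. Thus $a\in H_x$. Finally, the first
assertion gives $b(x)=0$ for every $b\in H_x$.
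\end{proof}

\section{Global spectral synthesis}

In this section we prove the theorem of Archbold and Somerset. We start
with sufficiency, which requires no countability assumption. The point
is that local modularity lets us replace a multiplier by an element of
$A$ near each point of $\partial H(x)$.

\begin{prop}\label{suff}
Let $A$ be a $C_0(X)$-algebra whose base map $\phi$ is locally closed at
$x\in X_\phi$. If $J_x$ is locally modular, then $H_x$ is strictly
closed.
\end{prop}

\begin{proof}
Fix $b\in\tilde J_x$ and $\epsilon>0$, and let $Y$ be the closure of
$\{Q\in\Prim(A):\|b+\tilde Q\|>\epsilon\}$. It is enough to show that
$Y\cap H(x)=\emptyset$. Indeed, $X_\phi\setminus\phi(Y)$ is then a
neighbourhood of $x$ on which $\|b(y)\|\le\epsilon$, and
Lemma~\ref{norm} gives $b\in H_x$.

Since $b\in\tilde Q$ for all $Q$ in the open set $U(x)$, this set misses
$Y$. Let $P\in\partial H(x)$. Take $V\ni P$ as in the definition of
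local modularity, and let $e\in A$ represent the identity of $A/\ker V$.
Then $b+\tilde Q=be+\tilde Q$ for $Q\in V$. As
$be\in J_x\subseteq H_x$, there is a neighbourhood $N$ of $x$ on which
$\|(be)(y)\|\le\epsilon$. Hence $\|b+\tilde Q\|\le\epsilon$ throughout
$(U(x)\cup V)\cap\phi^{-1}(N)$. This is a neighbourhood of $P$ in
$\Prim(A)$, so $P\notin Y$.
\end{proof}

Whenever $A$ is $\sigma$-unital, we fix an approximate identity
$$0=e_0\le e_1\le e_2\le\dots\le1$$
in $A$. For instance, one may take $e_n=u^{1/n}$ for $n\ge1$, where $u$
is a strictly positive contraction. Put
\begin{equation}\label{Xn}
X_n=\{y\in X_\phi:\|(1-e_n)(y)\|\le1/2\}\qquad(n\ge0).
\end{equation}
Similar sets occur in the proof of \cite[Theorem 4.6]{AS3}. The next
lemma is our substitute for \cite[Theorem 2.5]{AS2}, and it is the only
place where a multiplier has to be constructed.

\begin{lemma}\label{key}
Let $A$ be a $\sigma$-unital $C_0(X)$-algebra, and suppose that
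$x\in X_\phi$ and $H_x$ is strictly closed. If $N_0,N_1,\dots$ are
neighbourhoods of $x$, then so is $\bigcap_{n\ge0}(N_n\cup X_n)$.
\end{lemma}

\begin{proof}
Choose continuous functions $f_n:X_\phi\to[0,1]$ with $f_n(x)=0$ and
$f_n=1$ outside $N_0\cap\dots\cap N_n$. Set
$$b_m=\sum_{0\le k<m}f_k(e_{k+1}-e_k)\in J_x\qquad(m\ge0).$$
For $m\ge n$ we have $0\le b_m-b_n\le1-e_n\le1$, and so, for $a\in A$,
$$\|(b_m-b_n)a\|^2\le\|a^*(1-e_n)a\|\longrightarrow0\qquad(n\to\infty).$$
Being self-adjoint, the $b_m$ therefore converge strictly to some
$b\in\tilde J_x=H_x$.

Suppose that $y\notin N_n\cup X_n$ for some $n$. Then $f_k(y)=1$ for
$k\ge n$, so $b_m-b_n-(e_m-e_n)\in J_y$ for $m\ge n$. Taking the strict
limit in $m$ gives
$$b(y)=b_n(y)+(1-e_n)(y)\ge(1-e_n)(y)\ge0,$$
whence $\|b(y)\|>1/2$. Thus $\bigcap_n(N_n\cup X_n)$ contains
$\{y:\|b(y)\|\le1/2\}$, which is a neighbourhood of $x$ by
Lemma~\ref{norm}.
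\end{proof}

We apply the lemma twice, first to complements of compact sets and then
to complements of points.

\begin{prop}\label{closed}
Let $A$ be a $\sigma$-unital $C_0(X)$-algebra. If $x\in X_\phi$ and
$H_x$ is strictly closed, then $\phi$ is locally closed at $x$.
\end{prop}

\begin{proof}
Let $Y\subseteq\Prim(A)$ be closed and disjoint from $H(x)$. By (a), the
sets
$$N_n=X_\phi\setminus\phi(\{P\in Y:\|e_{n+1}+P\|\ge1/2\})\qquad(n\ge0)$$
are open neighbourhoods of $x$. For $P\in Y$, the numbers $\|e_n+P\|$
start at $0$ and tend to $1$, so for some $n$
$$\|e_n+P\|<1/2\le\|e_{n+1}+P\|.$$
The first inequality gives $\|(1-e_n)+\tilde P\|>1/2$, so
$\phi(P)\notin X_n$. The second gives $\phi(P)\notin N_n$. Hence
$\phi(Y)$ misses $\bigcap_n(N_n\cup X_n)$, which is a neighbourhood of
$x$ by Lemma~\ref{key}.
\end{proof}

The global theorem needs only the case $G=X_\phi$ of the next result.

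\begin{prop}\label{modular}
Let $A$ be a $\sigma$-unital $C_0(X)$-algebra, and suppose that spectral
synthesis holds at every point of a $G_\delta$-subset $G$ of $X_\phi$.
Then $J_x$ is locally modular for every $x\in G$.
\end{prop}

\begin{proof}
Let $x\in G$ and $P\in\partial H(x)$, and let $D$ be a compact
neighbourhood of $P$. By regularity there are closed neighbourhoods
$C_0\supseteq C_1\supseteq\cdots$ of $x$ with $\bigcap_nC_n\subseteq G$.
Each $D_n=D\cap\phi^{-1}(C_n)$ is a compact neighbourhood of $P$. (If
$G=X_\phi$, simply take $D_n=D$.)

We claim that $\phi(D_n)\setminus X_n$ is finite for some $n$. If not,
choose distinct points $y_n\in\phi(D_n)\setminus X_n$ for $n\ge0$. By
compactness, $(y_n)$ has a cluster point
$y\in\bigcap_n\phi(D_n)\subseteq G$. Put $N_n=X_\phi\setminus\{y_n\}$ if
$y_n\ne y$, and $N_n=X_\phi$ otherwise. By Lemma~\ref{key},
$\bigcap_n(N_n\cup X_n)$ is a neighbourhood of $y$. It contains $y_n$
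for at most one $n$, a contradiction.

Fix $n$ as in the claim. Removing finitely many closed sets $H(y)$, with
$y\ne x$, from $\Int D_n$ leaves an open set $O\ni P$ such that
$\phi(O\setminus H(x))\subseteq X_n$. Put $V=O\setminus U(x)$ and
$J=\ker V$. Since $O$ is open and $U(x)$ is the interior of $H(x)$, the
set $O\setminus H(x)$ is dense in $V$, and so it too has kernel $J$. By
\eqref{sup},
$$\|(1-e_n)+\tilde J\|\le1/2.$$
The ideal $(A+\tilde J)/\tilde J$ of $M(A)/\tilde J$ thus contains the
invertible element $e_n+\tilde J$, and hence contains the identity. As
it is isomorphic to $A/\ker V$, the latter is unital.
\end{proof}

The theorem and its local forms now follow.

\begin{cor}[{\bf the global theorem}]\label{global}
For a $C_0(X)$-algebra $A$ with base map $\phi$, the second of the
following statements implies the first. When $A$ is $\sigma$-unital, the
two are equivalent.

{\rm (i)} Every ideal $H_x$ $(x\in X_\phi)$ is strictly closed.

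{\rm (ii)} Every ideal $J_x$ $(x\in X_\phi)$ is locally modular, and
$\phi:\Prim(A)\to X_\phi$ is a closed map.
\end{cor}

\begin{proof}
Proposition~\ref{suff} gives (ii)$\Rightarrow$(i). For the converse, use
Proposition~\ref{closed}, and Proposition~\ref{modular} with $G=X_\phi$.
\end{proof}

\begin{cor}[{\bf $G_\delta$-points}]\label{local}
Let $A$ be a $\sigma$-unital $C_0(X)$-algebra and let $x\in X_\phi$.
Suppose that $\{x\}$ is a $G_\delta$-subset of $X_\phi$, as is always
the case for separable $A$. Then spectral synthesis holds at $x$
precisely when $\phi$ is locally closed at $x$ and $J_x$ is locally
modular.
\end{cor}

\begin{proof}
Apply the same three propositions, with $G=\{x\}$. If $A$ is separable,
let $(a_n)$ be dense in $J_x$. Then $X_\phi\setminus\{x\}$ is the union
of the compact sets $\phi(\{P:\|a_n+P\|\ge1\})$, so $\{x\}$ is a
$G_\delta$-set.
\end{proof}

\section{Spectral synthesis at an arbitrary point}

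Corollary~\ref{local} fails without the $G_\delta$ hypothesis
\cite[Example 4.5]{AS3}. In this section we show that the condition in
Lemma~\ref{key} is the right one at every point.

That condition can be stated without reference to $M(A)$. Indeed, if
$y\in X_n$ then $e_n(y)$ is invertible, so $A/J_y$ is unital, as in the
proof of Proposition~\ref{modular}. Moreover, whenever $A/J_y$ is
unital, (b) identifies it with $M(A)/\tilde J_y$. Hence \eqref{Xn} may
be rewritten as
$$X_n=\{y\in X_\phi: A/J_y\text{ is unital and }
e_n+J_y\ge\tfrac12\,1_{A/J_y}\}.$$
The argument below refines the treatment of P-points in
\cite[Theorem 4.2]{AS3}.

\begin{thm}\label{point}
For a $\sigma$-unital $C_0(X)$-algebra $A$ and a point $x\in X_\phi$,
the following are equivalent:

{\rm (i)} spectral synthesis holds at $x$;

{\rm (ii)} for every sequence $N_0,N_1,\dots$ of neighbourhoods of $x$,
the set $\bigcap_{n\ge0}(N_n\cup X_n)$ is a neighbourhood of $x$.
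\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). This is Lemma~\ref{key}.

(ii)$\Rightarrow$(i). Let $b\in\tilde J_x$ and $\epsilon>0$. Since
$be_{n+1}\in J_x$, Lemma~\ref{norm} shows that
$$N_n=\{y\in X_\phi:\|(be_{n+1})(y)\|\le\epsilon\}$$
is a neighbourhood of $x$. By the same lemma, it suffices to prove that
$\|b(y)\|\le2\epsilon$ for each $y\in\bigcap_n(N_n\cup X_n)$.

If $y$ lies in no $X_n$, then it lies in every $N_n$. Thus
$$\|ba+J_y\|=\lim_n\|be_na+J_y\|\le\epsilon\|a+J_y\|\qquad(a\in A).$$
The image of $b$ in $M(A/J_y)$ therefore has norm at most $\epsilon$,
that is, $\|b(y)\|\le\epsilon$.

Otherwise, take the least $n$ with $y\in X_n$. Since $X_0=\emptyset$, we
have $n\ge1$ and $y\in N_{n-1}$. Hence
$$\|b(y)\|\le\|(be_n)(y)\|+\|b(y)\|\,\|(1-e_n)(y)\|
\le\epsilon+\tfrac12\|b(y)\|,$$
and so $\|b(y)\|\le2\epsilon$.
\end{proof}

A point of a completely regular space is a \emph{P-point} if every
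countable intersection of its neighbourhoods is a neighbourhood
\cite[4L]{GJ}. Such a point always satisfies (ii). If no fibre $A/J_y$
$(y\in X_\phi)$ is unital, then all the $X_n$ are empty, and (ii) says
exactly that $x$ is a P-point. This recovers the characterization for
stable algebras in \cite{AS2}. We end with a point at which spectral
synthesis holds although neither the P-point condition nor
Proposition~\ref{suff} applies.

\begin{example}
Form $X$ from the ordinal space $S=[0,\omega_1]$ and the real interval
$T=[0,1]$ by identifying $\omega_1\in S$ and $0\in T$ to a point $x$.
Let $A=(C(S)\otimes K)\oplus C(T)$, where $K$ is the algebra of compact
operators on $\ell^2$, and let $\phi:S\sqcup T\to X$ be the quotient
map. For $n\ge1$ take $e_n=(1\otimes p_n,1)$, where $p_n$ is the
projection onto the first $n$ coordinates. Then $X_n=T\setminus\{0\}$
for $n\ge1$. Since $\omega_1$ is a P-point of $S$, condition (ii) of
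Theorem~\ref{point} holds at $x$, and $H_x$ is strictly closed. However,
$x$ is not a P-point of $X$. Nor is $J_x$ locally modular, because
$\partial H(x)$ contains a primitive ideal with quotient $K$.
\end{example}

\end{document}
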